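# Universes With Time Dependent Deceleration Parameter and Λ Term Without Symmetry Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study geodesic, irrotational perfect fluids with a variable cosmological term, whose density and deceleration parameter depend on time only. No Killing vector is assumed and no condition is placed on the Weyl tensor. If two principal expansion rates are equal, we prove that the model is spatially homogeneous, and we reduce all such models to one ordinary differential equation for an arbitrary deceleration parameter. If the three rates are distinct, we prove that separation of variables in an arbitrary spatial frame forces a Bianchi model. It follows that the universe is homogeneous whenever all comoving observers at a given time measure the same Hubble and deceleration parameters on their skies, however anisotropic.

PACS: 98.80.Jk, 04.20.Jb
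Keywords: cosmology, deceleration parameter, cosmological term, spatial homogeneity.

## 1. Introduction

Many exact cosmologies are built by prescribing the deceleration parameter $q$. Berman [1] took it to be constant. Pradhan and Otarod [2] allowed both $q$ and $\Lambda$ to vary with time in the plane symmetric metric

$$ds^2=dt^2-A^2(x,t)\,dx^2-B^2(x,t)\,(dy^2+dz^2).\tag{1}$$

They assumed that $A$ and $B$ are separable and arrived at an open Friedmann–Lemaître–Robertson–Walker (FLRW) metric. Later laws for $q(t)$, such as that of Akarsu and Dereli [3], are applied to metrics that are homogeneous from the start. We ask what survives when the symmetry is removed.

This is part of an old problem. In a geodesic, irrotational barotropic fluid with non-constant pressure, the density, the expansion and the shear scalar depend on time only [4]. Such models obey the postulate of uniform thermal histories of Bonnor and Ellis [5]. Whether they must be homogeneous has, to our knowledge, been settled only under conditions on the electric and magnetic Weyl tensors $\mathbf E$ and $\mathbf H$.

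- In the Szekeres–Szafron family, which contains (1) and has $\mathbf H=0$, the barotropic solutions with non-constant pressure are homogeneous [6].
- Bastiaensen et al. [7] proved homogeneity when $\operatorname{div}\mathbf E=\operatorname{div}\mathbf H=0$ and $\mathbf H$ commutes with the shear.
- Karimian, Van den Bergh and De Groote [8] proved it for degenerate shear with $\operatorname{div}\mathbf E=\operatorname{div}\mathbf H=0$.

As reported in [7], Bonnor and Pugh suggested that any extra condition leading to homogeneity would involve at least third derivatives of the metric.

We give two conditions of lower order. The first is that two principal expansion rates coincide, as they do in (1). For barotropic fluids with non-constant pressure, this removes both Weyl conditions from [8]. The second is separability in an arbitrary frame. Bianchi metrics are known to take a separated form (see [9]), and we prove the converse. Separable metrics that are diagonal in coordinates were studied in [10].

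Section 2 contains the field equations. Section 3 states the theorem and the identities used in its proof. Sections 4 and 5 prove its two parts. Section 6 treats a prescribed or observed deceleration parameter, and Section 7 concludes.

## 2. The Metric and Field Equations

A geodesic, irrotational fluid has locally the comoving metric

$$ds^2=dt^2-h_{ij}(t,x^1,x^2,x^3)\,dx^i dx^j.\tag{2}$$

All fields are smooth and the slices of constant $t$ are connected. A quantity is called *uniform* if it depends on $t$ only. We take $\Lambda=\Lambda(t)$ and write $\mu=8\pi\rho+\Lambda$ and $P=8\pi p-\Lambda$.

The expansion tensor is $\Theta=\frac12h^{-1}\dot h$. Its eigenvalues are the principal expansion rates, and its trace is $\theta$. Einstein's equations are

$$\dot\theta+|\Theta|^2=-\tfrac12(\mu+3P),\qquad R(h)+\theta^2-|\Theta|^2=2\mu,\tag{3}$$

$$\operatorname{div}\Theta=d\theta,\qquad \dot\Theta+\theta\Theta+\operatorname{Ric}(h)=\tfrac12(\mu-P)I.\tag{4}$$

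The conservation laws say that $P$ is uniform and that $\dot\mu+\theta(\mu+P)=0$. We consider two situations.

**Uniform density.** Suppose that $\rho$ is uniform and $\rho+p\ne0$. The uniformity is automatic for $p=\gamma\rho$ with $0<\gamma\le1$, and for any barotropic law with $dp/d\rho\neq0$. The conservation law makes $\theta$ uniform. Then (3) makes $|\Theta|^2$ and $R(h)$ uniform.

**Separable metric.** Suppose that

$$h=h_{IJ}(t)\,\omega^I\omega^J,\tag{5}$$

where $\omega^I$ is any time-independent coframe, whose structure functions may depend on position. Then $\theta$ and $|\Theta|^2$ are uniform, and by (3) so are $\mu$ and $R(h)$.

In both situations there is a scale factor $S(t)$ with $\theta=3H=3\dot S/S$. The deceleration parameter $q=-S\ddot S/\dot S^2$ is therefore uniform wherever it is defined.

Put $h=S^2g$ and $dt=S\,d\eta$. A prime denotes $\partial_\eta$, and $k=S'/S$. The rescaled shear $\sigma=\frac12g^{-1}g'$ is trace-free. From now on $\nabla$, $\operatorname{Ric}$, the scalar curvature $r$ and the Einstein tensor $G=\operatorname{Ric}-\frac r2I$ refer to $g$. The Fermi derivative $DY=Y'+\sigma Y$ of vectors preserves $g$ and extends to tensors.

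Both $r$ and $|\sigma|^2=\operatorname{tr}\sigma^2$ are uniform. Equations (3) and (4) give

$$\operatorname{div}\sigma=0,\qquad \operatorname{Ric}=\tfrac r3I-D\sigma-2k\sigma,\tag{6}$$

$$8\pi S^2(\rho+p)=\tfrac r3+2k^2-2k'-|\sigma|^2.\tag{7}$$

## 3. Solution of the Field Equations

We call a model *homogeneous* if it has local Killing vectors that span the slices at each point. We work on a time interval where the number of distinct principal rates is constant. In both situations below, such intervals cover a dense set of times.

**Theorem.**

(i) *Let $\rho$ be uniform and $\rho+p\neq0$. If at least two principal expansion rates coincide at every point, the model is homogeneous. It is FLRW, Kantowski–Sachs, locally rotationally symmetric (LRS) of Bianchi type I, II, III, VIII or IX, or of Bianchi type VI$_0$.*

(ii) *If a solution has the form (5) and three distinct principal rates, then the structure functions of $\omega^I$ are constant. The solution is thus a Bianchi model.*

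*In particular, every separable solution with $\rho+p\ne0$ is homogeneous.*

The proof uses one tensor identity and two frame identities.

Since $g'=2\sigma$ is trace-free and divergence-free, the first variation of the Ricci tensor [11] is

$$R_{ij}'=-\Delta\sigma_{ij}-2R_{ikjl}\sigma^{kl}+(\operatorname{Ric}\sigma+\sigma\operatorname{Ric})_{ij}.$$

In three dimensions,

$$R_{ikjl}\sigma^{kl}=\big(\langle \operatorname{Ric},\sigma\rangle I-\operatorname{Ric}\sigma-\sigma\operatorname{Ric}+\tfrac r2\sigma\big)_{ij}.$$

Passing to the Fermi derivative, and then taking the trace, we obtain

$$D\operatorname{Ric}=-\Delta\sigma+2(\operatorname{Ric}\sigma+\sigma\operatorname{Ric})-r\sigma+r'I,\qquad r'=-2\langle\operatorname{Ric},\sigma\rangle.\tag{8}$$

We use orthonormal frames in the manner of Ellis and MacCallum [12]. Let $e_i$ be $g$-orthonormal, with dual coframe $\theta^i$. Write $[a]$ for the matrix of $x\mapsto a\times x$. Define matrices $N$ and $\alpha$ by

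$$d\theta^i=N_{ij}\,{*\theta^j},\qquad \nabla_je_l=(\alpha_{ij}e_i)\times e_l .$$

Cartan's structure equations give

$$\alpha=N^T-\tfrac12(\operatorname{tr}N)I,\qquad G_{ij}=\epsilon_{jlm}\,e_l(\alpha_{im})+(\alpha N)_{ij}+(\operatorname{cof}\alpha)_{ij},\tag{9}$$

where $\operatorname{cof}\alpha$ is the matrix of cofactors.

If $De_l=\Omega\times e_l$, then $(\theta^i)'=X_{ij}\theta^j$ with $X=\sigma-[\Omega]$. Since $d$ commutes with $\partial_\eta$,

$$N'_{ij}=(XN+NX^T)_{ij}+\epsilon_{jlm}\,e_l(X_{im}).\tag{10}$$

## 4. Solution with Two Equal Expansion Rates

We prove part (i). If $\sigma=0$, then (6) shows that $g$ has constant curvature, and the model is FLRW. Otherwise

$$\sigma=b\,(3\,e_1\otimes e_1-I),$$

where $b\neq0$ is uniform because $|\sigma|^2=6b^2$.

The constraint $\operatorname{div}\sigma=0$ says that $\nabla_1e_1=0$ and $\operatorname{div}e_1=0$. Hence $L=\nabla e_1$ is a trace-free map of the plane $e_1^\perp$ to itself. Put $W=De_1$. By (6),

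$$\operatorname{Ric}=r_1\,e_1\otimes e_1+r_2\,(I-e_1\otimes e_1)-3b\,(W\otimes e_1+e_1\otimes W),\tag{11}$$

where $r_1$ and $r_2$ are uniform and $r_2-r_1=3(b'+2kb)$.

The Riccati equation along $e_1$ is therefore $\nabla_1L+L^2+\frac12r_1I=0$. Since $L$ is trace-free and $L^2=-(\det L)I$, it splits into

$$\nabla_1L=0,\qquad 2\det L=r_1.\tag{12}$$

Next restrict (8) to $e_1^\perp$. There $\Delta\sigma=6b\,LL^T$. Also $D\operatorname{Ric}$ equals $-6b\,W\otimes W$ plus a multiple of $I$, and all the other terms are multiples of $I$. Thus

$$LL^T-W\otimes W\ \text{ is a multiple of the identity on } e_1^\perp.\tag{13}$$

Where the symmetric part of $L$ is non-zero, we may choose $e_2,e_3$ so that

$$\nabla_3e_1=\kappa e_2,\qquad \nabla_2e_1=\ell e_3,\qquad \kappa+\ell\ne0 .$$

Then $\nabla_1L=0$ gives $\alpha_{11}=0$, and so

$$\alpha=\begin{pmatrix}0&\phi_2&\phi_3\\0&-\ell&0\\0&0&\kappa\end{pmatrix},\qquad N=\begin{pmatrix}\ell-\kappa&0&0\\\phi_2&-\kappa&0\\\phi_3&0&\ell\end{pmatrix}.\tag{14}$$

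Equation (9) gives

$$\begin{aligned}G_{11}&=e_2\phi_3-e_3\phi_2+\phi_2^2+\phi_3^2-\kappa\ell,\\ G_{21}&=e_3\ell-(\kappa+\ell)\phi_2,\qquad G_{31}=e_2\kappa+(\kappa+\ell)\phi_3.\end{aligned}\tag{15}$$

### 4.1 The shear axis cannot rotate

Suppose that $W\neq0$ on an open set. Choose $e_2$ so that $W=we_2$ with $w>0$, and write

$$L=\begin{pmatrix}a&\kappa\\\ell&-a\end{pmatrix}.$$

Equation (13) reads $a(\ell-\kappa)=0$ and $\kappa^2-\ell^2=w^2$. Hence $a=0$ and $\kappa+\ell\ne0$, so (14) holds in this frame. The angular velocity has the form $\Omega=(\phi_0,0,w)$, which gives

$$X=\begin{pmatrix}2b&w&0\\-w&-b&\phi_0\\0&-\phi_0&-b\end{pmatrix}.$$

The $(1,2)$ component of (10) is $0=-w\ell$. Thus $\ell=0$, and $r_1=0$ by (12). We choose the sign of $e_3$ so that $\kappa=w$. Comparing $G_{21}$ in (11) and (15) gives $\phi_2=3b$.

The $(3,2)$ and $(2,1)$ components of (10) are now

$$0=w(\phi_0-\phi_3),\qquad \phi_2'=b\phi_2+\phi_0\phi_3+e_2\phi_0 .$$

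Hence $e_2\phi_3+\phi_3^2=3b'-3b^2$, and (15) gives $G_{11}=3b'+6b^2$. On the other hand $G_{11}=-r_2=-3(b'+2kb)$. Therefore

$$b'=-b(k+b),\qquad r=2r_2=6b(k-b).$$

The second equation of (8) becomes $r'=2br$. Substituting the two relations above and dividing by $b$, we find

$$k'=k^2+kb-4b^2 .$$

Equation (7) then gives

$$8\pi S^2(\rho+p)=2b(k-b)-2(kb-4b^2)-6b^2=0 .$$

This contradicts the hypothesis. Hence $W=0$ everywhere.

### 4.2 The spatial geometry

Since $W=0$, we can integrate $g'=2g\sigma$. With $\beta'=b$ and $\beta(\eta_0)=0$,

$$ds^2=dt^2-S^2\left[e^{4\beta}(\omega^1)^2+e^{-2\beta}\,d\Sigma^2\right],\tag{16}$$

where $\omega^1$ and the transverse metric $d\Sigma^2$ are independent of time.

Consider the slice $\eta_0$. By (13), the trace-free map $L$ is either antisymmetric or symmetric. The constant $\det L=r_1/2$ determines which case occurs, and it fixes the norm of $L$.

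**(a) $L$ is antisymmetric or zero.** Then $e_1$ is a unit Killing field, and $d\Sigma^2$ is the metric of its orbit space. The form $d\omega^1$ is a constant $n$ times the area form. The orbit space has constant curvature $K=r_2+n^2/2$.

Every local Killing field of $d\Sigma^2$ preserves $d\omega^1$, so it lifts to a field that preserves $\omega^1$. These lifts and $e_1$ span the slices and preserve (16). For $n=0$ we obtain Bianchi I, Bianchi III and Kantowski–Sachs. For $n\neq0$ we obtain Bianchi II, VIII and IX.

**(b) $L$ is symmetric and non-zero.** Then (14) holds with $\kappa=\ell=s$, a constant. Since $G_{21}=G_{31}=0$, equation (15) gives $\phi_2=\phi_3=0$. Hence $N=\operatorname{diag}(0,-s,s)$, and locally

$$\omega^1=dx,\qquad d\Sigma^2=e^{2sx}dy^2+e^{-2sx}dz^2 .$$

This is Bianchi type VI$_0$. Part (i) is proved. ∎

## 5. Solution in the Separable Form

We prove part (ii). Choose a Fermi propagated orthonormal coframe whose members are uniform linear combinations of the $\omega^I$. In it, $\sigma$ is a uniform symmetric matrix with distinct eigenvalues $\lambda_i$, and $D\sigma=\sigma'$. It is enough to prove that $N$ is constant on one slice. We may therefore shorten the time interval freely.

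By (6) and (8), the matrices $\operatorname{Ric}$, $G$ and $\Delta\sigma$ are uniform. Since $\Delta|\sigma|^2=0$, we have $|\nabla\sigma|^2=-\langle\sigma,\Delta\sigma\rangle$, which is also uniform. Put $d_1=\lambda_2-\lambda_3$, and define $d_2,d_3$ cyclically. In an eigenframe,

$$|\nabla\sigma|^2=2\sum_{i,j}d_i^2\,\alpha_{ij}^2\quad\text{is uniform.}\tag{17}$$

This is a positive definite quadratic form in $N$.

Now introduce

$$B=2N-N^T,\qquad N=\tfrac13(2B+B^T).$$

In an eigenframe,

$$(\operatorname{div}\sigma)_1=(\lambda_1-\lambda_2)N_{23}-(\lambda_1-\lambda_3)N_{32}=\lambda_3B_{32}-\lambda_2B_{23},$$

and cyclically. So the constraint says that $\sigma B$ is symmetric. Equation (10) gives

$$B'=\sigma B+B\sigma.\tag{18}$$

We differentiate the constraint twice, using the fact that $\sigma Y+Y\sigma$ is symmetric whenever $Y$ is. This shows that

$$\sigma B,\qquad \sigma'B,\qquad (\sigma''+[\sigma',\sigma])B\qquad\text{are symmetric.}\tag{19}$$

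We may assume that each of the three off-diagonal entries of $\sigma'$ in the eigenframe of $\sigma$ is either identically zero or nowhere zero. Section 5.1 treats the case where at most one vanishes, Section 5.2 the case where two vanish, and Section 5.3 the case where all vanish. One subcase is deferred to Section 5.4.

### 5.1 No principal axis is fixed

Here $\sigma$ and $\sigma'$ have no common eigenvector. We show that the values of $B$ at any two points are linearly dependent. Then $B=f(x)B_0(\eta)$, and (17) makes $f$ constant.

Suppose instead that two values $B_1(\eta)$ and $B_2(\eta)$ are independent. Both satisfy (18) and (19).

*Step 1: $B_1$ and $B_2$ commute.* Let $Z=[B_1,B_2]$. By (19), both $\sigma Z$ and $\sigma'Z$ are antisymmetric. At most one $\lambda_i$ vanishes and $\operatorname{tr}Z=0$, so $Z$ has zero diagonal in the eigenframe. It follows that $Z=[\zeta]\sigma$ for some vector $\zeta$. The antisymmetry of $\sigma'Z$ then reads

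$$\det(\zeta,\sigma x,\sigma'x)=0\quad\text{for all }x .$$

Suppose that $\zeta\ne0$. Let $T$ and $\tilde T$ be $\sigma$ and $\sigma'$ followed by projection onto $\zeta^\perp$. Then $Tx$ and $\tilde Tx$ are parallel for every $x$, and $T\neq0$.

- If $T$ has rank two, then $\tilde T=cT$ for some number $c$. The matrix $\sigma'-c\sigma$ is symmetric, trace-free and of rank at most one, so it vanishes.
- If $T$ has rank one, the image of $\tilde T$ lies in that of $T$. The images of $\sigma$ and $\sigma'$ then lie in one plane, whose normal is annihilated by both.

Either case gives a common eigenvector. Hence $Z=0$.

*Step 2: $B_1$ and $B_2$ have a common kernel.* Differentiating $B_1B_2=B_2B_1$ by (18) gives $B_1\sigma B_2=B_2\sigma B_1$. By (19), this is

$$(B_1B_2^T-B_2B_1^T)\,\sigma=0 .$$

An antisymmetric $3\times3$ matrix that vanishes on a plane is zero, so $B_1B_2^T=B_2B_1^T$. Write $B_j-B_j^T=[a_j]$. Subtracting the last relation from $B_1B_2=B_2B_1$ gives

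$$B_1[a_2]=B_2[a_1].\tag{20}$$

The vectors $a_1$ and $a_2$ are independent. Otherwise a non-zero combination of $B_1$ and $B_2$ would be symmetric. By (19) it would commute with $\sigma$ and $\sigma'$, and so be a multiple of $I$. The last condition in (19) excludes this, because $[\sigma',\sigma]\ne0$.

Thus $\nu=a_1\times a_2\ne0$. Applying (20) to $a_1$ and to $a_2$ gives $B_1\nu=B_2\nu=0$.

*Step 3: a contradiction.* From (18) we have $a_j'=-\sigma a_j$, and hence $\nu'=\sigma\nu$. Differentiating $B_j\nu=0$ gives $B_j\sigma\nu=0$.

Suppose that $\nu$ and $\sigma\nu$ span a plane at some time, with normal $\chi$. Then $B_j=y_j\otimes\chi$ for some vectors $y_j$, so both $a_j$ are orthogonal to $\chi$. This makes $\nu$ parallel to $\chi$, which is impossible.

So $\sigma\nu$ is parallel to $\nu$ at all times. Differentiating shows that $\sigma'\nu$ is also parallel to $\nu$. This is a common eigenvector, and the claim follows.

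### 5.2 Exactly one principal axis is fixed

Take $e_1$ along this axis and write $\sigma=\lambda_1\oplus\hat\sigma$. The $2\times2$ matrices $\hat\sigma$, $\hat\sigma'$ and $\hat\sigma''+[\hat\sigma',\hat\sigma]$ are linearly independent. Indeed, the first two are symmetric and do not commute, and the third is not symmetric. Call their span $\Pi$.

Let $\hat B$ be the lower $2\times2$ block of $B$. For every $\pi\in\Pi$, equation (19) gives

$$\pi\hat B\ \text{ is symmetric},\qquad \pi\binom{B_{21}}{B_{31}}=-(\operatorname{tr}\pi)\binom{B_{12}}{B_{13}}.$$

The first condition confines $\hat B$ to a line, which is the same at all points of the slice.

The trace-free elements of $\Pi$ form a space of dimension at least two. The trace-free matrices that annihilate a given non-zero vector form a space of dimension one. Hence $B_{21}=B_{31}=0$, and $\lambda_1B_{12}=\lambda_1B_{13}=0$.

If $\lambda_1\equiv0$, then $\Pi$ consists of all trace-free matrices, so $\hat B$ is antisymmetric. This is the case of Section 5.4.

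Otherwise choose a slice with $\lambda_1\neq0$. On it $N=m\oplus y\hat N_0$, where $m$ and $y$ are functions and $\hat N_0\ne0$ is a constant matrix.

The symmetric part of $\hat N_0$ is not a multiple of $I$. If it were, the first condition in (19) and $\operatorname{tr}\hat\sigma\neq0$ would force the antisymmetric part to vanish. The last condition would then give $\hat N_0=0$.

A constant rotation makes this symmetric part $\operatorname{diag}(n_2,n_3)$, with $n_2\neq n_3$. Equation (9) gives

$$G_{22}-G_{33}=(n_2-n_3)\,y\,\big[(n_2+n_3)y-m\big].$$

This non-zero indefinite form in $(m,y)$ is constant on the slice, and so is the definite form (17). The two conditions leave finitely many values of $(m,y)$. By continuity, $N$ is constant.

### 5.3 All principal axes are fixed

We take $\sigma$ diagonal at all times.

Suppose first that $B$ is diagonal everywhere. Then (9) gives $\operatorname{Ric}_{11}=2\alpha_{22}\alpha_{33}$, and cyclically. These three products and $\sum d_i^2\alpha_{ii}^2$ are constant on a slice. This leaves finitely many values of $\alpha$, so $N$ is constant.

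Suppose next that a pair $(B_{ij},B_{ji})$ with $i\neq j$ is non-zero at some point. By (18), its direction is independent of time. The constraint $\lambda_iB_{ij}=\lambda_jB_{ji}$ then fixes the ratios of the eigenvalues. Thus

$$\lambda_i=s_i\tau',$$

where $\tau'\ne0$ and the $s_i$ are distinct constants with sum zero. For $\{i,j,l\}=\{1,2,3\}$, the time dependence is

$$N_{ii}\propto e^{2s_i\tau},\qquad N_{jl}\propto e^{-s_i\tau},\qquad e_i\propto e^{-s_i\tau}.$$

Equation (6) implies $\sum_j d_jG_{jj}=0$. By (9), this sum is $\sum_i d_iN_{ii}^2$ plus terms that scale as $e^{-2s_j\tau}$, after the common factor $\tau'$ is removed. An exponent $4s_i$ can equal some $-2s_j$ only if $i=j$ and $s_i=0$. Independence of exponentials therefore gives

$$N_{ii}=0\quad\text{whenever } s_i\neq0 .$$

If no $s_i$ vanishes, $N$ has zero diagonal. The constraint makes each pair $(N_{jl},N_{lj})$ equal to a constant non-zero vector times $y_i(x)e^{-s_i\tau}$. Then (17) says that $\sum_i C_i\,y_i^2\,e^{-2s_i\tau}$ is uniform, with constants $C_i>0$. The exponents are distinct, so each $y_i$ is constant.

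If $s_1=0$, then $B_{22}=B_{33}=0$. The constraint gives $B_{21}=B_{31}=0$ and $B_{23}=-B_{32}$. This is again the case of Section 5.4.

### 5.4 A fixed axis with $\lambda_1\equiv0$

In the remaining case $\sigma=0\oplus\hat\sigma$, where $\hat\sigma$ has eigenvalues $\pm\lambda\ne0$, and

$$N=\begin{pmatrix}m&2u&2v\\u&0&n\\v&-n&0\end{pmatrix}.$$

Put $\xi=(u,v)$. Equation (18) gives $m'=n'=0$ and $\xi'=\hat\sigma\xi$.

From (17) and (9), the two quantities

$$U_1=\frac{|\nabla\sigma|^2}{2\lambda^2}=\tfrac32m^2+2n^2+8|\xi|^2,$$

$$U_2=2G_{11}+G_{22}+G_{33}=2e_1n+m^2+4n^2+4|\xi|^2$$

are uniform. By (6), the following components vanish:

$$G_{21}=\tfrac12e_3m+2mu-e_2n,\qquad G_{31}=-\tfrac12e_2m+2mv-e_3n,$$

$$G_{12}=\tfrac12e_3m+2mu-e_1v-3nv,\qquad G_{13}=-\tfrac12e_2m+2mv+e_1u+3nu .$$

The first pair says that

$$Y:=(e_2n,\,e_3n)=\tfrac12(e_3m,\,-e_2m)+2m\xi .$$

For $a,c\in\{2,3\}$ we have $e_a'=-\hat\sigma_{ac}e_c$. So the first expression for $Y$ obeys $Y'=-\hat\sigma Y$. The second obeys $Y'=+\hat\sigma Y$, because $\hat\sigma$ anticommutes with rotation through a right angle. Hence $Y=0$.

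The second pair now gives $e_1\xi=-3n\xi$. Also $dn=(e_1n)\theta^1$, and $d^2n=0$ gives $m\,e_1n=0$.

On a slice, consider three open sets whose union is dense.

1. Where $m\neq0$, we have $dn=0$. Then $U_1$ and $U_2$ fix $m^2$ and $|\xi|^2$ locally.
2. In the interior of $\{m=0\}$, where $n\ne0$, the equation $e_1U_1=0$ gives $e_1n=12|\xi|^2$. Then $U_1=2n^2+8|\xi|^2$ and $U_2=4n^2+28|\xi|^2$ fix $n^2$ and $|\xi|^2$.
3. In the interior of $\{m=n=0\}$, the value of $U_1$ fixes $|\xi|^2$.

Finally, $U_1'=16\,\xi\cdot\hat\sigma\xi$ is uniform. In the eigenframe this fixes $u^2-v^2$. So $N$ is locally constant on a dense open set, and hence constant. Part (ii) is proved. ∎

## 6. Solution for a Given Deceleration Parameter

### 6.1 Prescribed $q(t)$

A given $q(t)$ determines $H$ and $S$, up to two constants, through

$$H^{-1}=\int(1+q)\,dt,\qquad S=\exp\int H\,dt .$$

By Section 4, every shearing model of part (i) has the metric (16). Its scalar curvature is

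$$r=2Ke^{2\beta}-\tfrac12n^2e^{8\beta}\quad\text{in case (a)},\qquad r=-2s^2e^{-4\beta}\quad\text{in case (b)}.$$

In both cases $r_2-r_1=\frac14\,dr/d\beta$. Thus (6) reduces to the single equation

$$\ddot\beta+3H\dot\beta=\frac1{12S^2}\frac{dr}{d\beta}.\tag{21}$$

For $p=\gamma\rho$, equations (7) and (3) give

$$8\pi(1+\gamma)\rho=2(1+q)H^2-6\dot\beta^2+\frac r{3S^2},\qquad \Lambda=3H^2-3\dot\beta^2+\frac r{2S^2}-8\pi\rho.\tag{22}$$

Conversely, each solution of (21) solves the field equations with $\rho$ and $\Lambda$ given by (22). The FLRW models obey (22) with $\beta=0$ and constant $r$. For $0<\gamma\le1$ and $\rho\ne0$, these are all the solutions of the form (2) with two equal rates.

For the metric (1), the map $L$ is a multiple of the identity and so vanishes. The only shearing solution is then LRS Bianchi I with $\dot\beta\propto S^{-3}$, in agreement with [6].

The models of [2] have $\beta=0$ and $r=-6$. Their exponential solution has $q=-1$, so (22) gives it the negative density $\rho=-1/[4\pi(1+\gamma)S^2]$. More generally, $\rho>0$ requires $q>-1$ whenever $r\le0$.

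### 6.2 Observed deceleration parameter

In a general spacetime, the luminosity distance to a comoving source has the expansion [13]

$$d_L=\frac z{\mathcal H}+\frac{1-\mathcal Q}{2\mathcal H}\,z^2+O(z^3).$$

The observed Hubble and deceleration parameters $\mathcal H$ and $\mathcal Q$ depend on the direction $e$ of the source. For the metric (2), the formulae of Heinesen [13] read

$$\mathcal H=\Theta(e,e),\qquad -(1+\mathcal Q)\mathcal H^2=\dot\Theta(e,e)-(\nabla_e\Theta)(e,e)-2|\Theta e|^2+2\mathcal H^2,\tag{23}$$

where $\dot\Theta$ is the Fermi derivative and lengths are measured with $h$.

**Corollary.** *Let $\rho+p\neq0$ and $\theta\ne0$. Suppose that, for any two comoving observers at the same time, some isometry of their skies identifies their functions $\mathcal H(e)$ and $\mathcal Q(e)+\mathcal Q(-e)$. Then the model is homogeneous.*

*Proof.* By (23), the isometry identifies their pairs $(\Theta,\dot\Theta)$. The principal rates $H_i$ are therefore uniform, and so is $\rho$ by (3). If two rates coincide, part (i) applies.

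Otherwise, the off-diagonal entries of $\dot\Theta$ in a local eigenframe are uniform up to sign. By continuity they are uniform. They equal the differences $H_i-H_j$ times the components of the angular velocity of that frame, so this angular velocity is uniform too. The eigencoframe then obeys $(\theta^i)'=X_{ij}\theta^j$ with uniform $X$. Integration gives the form (5), and part (ii) applies. ∎

This is an anisotropic counterpart of the theorems that derive FLRW geometry from an isotropic Hubble law [14].

### 6.3 Necessity of the hypotheses

Uniform density cannot be dropped from part (i). The inhomogeneous Szekeres dust models have two equal rates [6].

Nor can the condition $\rho+p\neq0$ be dropped. Let $V=x+\ln t$, and let $J(V)$ be the orthogonal projection of $\mathbb R^2$ onto a line at an arbitrary angle $\psi(V)$. Let $F$ be an invertible solution of $dF/dV=JF$, and put

$$ds^2=dt^2-t^2dx^2-|F(V)\,d\mathbf y|^2,\qquad \mathbf y\in\mathbb R^2 .$$

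This is a plane wave in Rosen form, with affine null coordinate $\upsilon=e^V$. The matrix $F_{\upsilon\upsilon}F^{-1}=\upsilon^{-2}\,dJ/dV$ is trace-free, so the wave is a vacuum solution.

Its principal rates are $(1/t,\,1/t,\,0)$. Its tidal eigenvalues are $0$ and $\pm t^{-2}\,d\psi/dV$, which are not uniform unless $\psi$ is linear.

## 7. Conclusions

We have removed the symmetry assumption from the construction of universes with time dependent $q$ and $\Lambda$. If two expansion rates are equal, uniform density and $\rho+p\ne0$ imply homogeneity, and (16), (21) and (22) give every shearing solution. If the rates are distinct, separability implies that the spatial frame is a Bianchi frame.

For geodesic, irrotational fluids, a condition on first or second derivatives of the metric therefore suffices to pass from uniform thermal histories to homogeneity. In observational terms, it suffices that all comoving observers at each time see the same Hubble diagram to second order in redshift.

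We have not settled whether uniform density alone implies homogeneity when the three rates are distinct. The theorem shows that any counterexample must be both triaxial and non-separable.
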